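\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\overline X}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Calabi--Yau threefolds and surfaces from excess linear sections]{New Calabi--Yau threefolds and surfaces of general type from excess linear sections}
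\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a family of simply connected Calabi--Yau threefolds of Picard rank one and degree $39$ by intersecting the Cayley plane with a maximal linear subspace of a quadric that contains it. Some members have a free quotient with Hodge numbers $(1,4)$. The deformations of this quotient contain, as ample divisors, the general surfaces of a four-dimensional component of the moduli space of surfaces with $p_g=q=0$ and $K^2=3$. A second excess intersection shows that the surfaces of degree $42$ cut on $\Gr(3,6)$ and on $\Gr(2,7)$ are never isomorphic, but are deformation equivalent. This answers questions of Borisov, Buch and Fatighenti.
\end{abstract}
\maketitle

\section{Introduction}

The oldest surface of general type with $p_g=q=0$ and $K^2=1$ is a divisor in a Calabi--Yau threefold. Indeed, Godeaux's free action of the cyclic group $C_5$ on a quintic surface extends to a free action on a quintic threefold. For $K^2=2$ and the group $C_7$, the same role is played by the Pfaffian threefold of degree $14$, see \cite{Ro,Fa}.

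\medskip
The case $K^2=3$ is of special interest, because it includes the quotients of fake projective planes by $C_3$. Borisov and Fatighenti \cite{BF} obtained such surfaces as free $C_{14}$ quotients of linear sections $W$ of $\Gr(3,6)$, and used them to write down equations of fake projective planes. They proposed looking for similar models with other fundamental groups. They also asked how $W$ is related to the linear sections $W'$ of $\Gr(2,7)$, which have the same invariants $p_g=13$, $q=0$, $K^2=42$. The corresponding question for the $C_7$ quotients of $W$ and $W'$ is posed in \cite{Fa}.

\medskip
For the group $C_{13}$, Borisov, Buch and Fatighenti \cite{BBF} found surfaces of degree $39$ in the Cayley plane $\mathbb{OP}^2$. These have codimension $14$ but are cut out by $15$ hyperplanes, chosen so that one quadric through $\mathbb{OP}^2$ vanishes on their intersection. It was left open how to prove that they are simply connected. Moreover, the quotients depend on only two parameters instead of the expected four, and \cite{BBF} asks for the missing deformations.

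\medskip
We show that there is again a Calabi--Yau threefold behind these surfaces. It has degree $39$ in $\PP^{12}$ and Hodge numbers $(h^{1,1},h^{2,1})=(1,40)$ (Theorem \ref{thm.cy}). To our knowledge this family is new; the Calabi--Yau threefold found in $\mathbb{OP}^2$ by Miura \cite{Mi} has degree $33$. Suitable members have a free $C_{13}$ quotient with Hodge numbers $(1,4)$ (Theorem \ref{thm.free}). Its Euler number is $-6$, which makes it a three-generation manifold in the language of string theory. The example of \cite{BCD} has the same Hodge numbers, but a fundamental group of order $12$.

\medskip
We then prove that the surfaces of \cite{BBF} are simply connected, that their quotients lie on a unique component of the moduli space, of dimension four, and that the general surface of this component is an ample divisor in a deformation of our quotient threefold (Theorem \ref{thm.surf}). Finally, we determine the relation between $W$ and $W'$. They fill open subsets of two different irreducible components of the moduli space, and these components meet. The same holds for their $C_7$ quotients (Theorem \ref{thm.42}).

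\medskip
{\bf Excess linear sections.}
Both halves of the paper use linear sections whose dimension is larger than expected. In the first half, the excess disappears once the intersection is taken inside a quadric. This explains the cuts of \cite{BBF} and shows that one can go up by one dimension. In the second half, the excess section is a Fano fourfold of genus ten. It lies in $\Gr(2,7)$ by definition, and in $\Gr(3,6)$ by a theorem of Kapustka and Ranestad \cite{KR}. We degenerate both $W$ and $W'$ into it, following the method used for $\Gr(2,7)$ by Inoue, Ito and Miura \cite[Proposition 5.1]{IIM}. Our arguments need no computer, but in Sections \ref{sec.3} and \ref{sec.4} we quote the smoothness of the surfaces of \cite{BBF}, which was checked there by machine.

\medskip
Section \ref{sec.2} constructs the threefold and computes its invariants. Section \ref{sec.3} produces smooth members with a free action, and Section \ref{sec.4} applies them to surfaces with $K^2=3$. We separate $W$ from $W'$ in Section \ref{sec.5} and connect them in Section \ref{sec.6}. Section \ref{sec.7} lists what remains open. We work over $\C$, and $H$ always denotes the hyperplane class.

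\section{A Calabi--Yau threefold in the Cayley plane}\label{sec.2}

Let $J$ be the exceptional Jordan algebra of dimension $27$, with unit $1$, trace $\tr$ and trace form $\langle\ ,\ \rangle$. We write $x^\#$ for the gradient of the cubic norm with respect to the trace form, and we put $x\times z=(x+z)^\#-x^\#-z^\#$. The trilinear form $\langle x\times z,w\rangle$ is symmetric, and one has the standard identities \cite{Mc}
\begin{equation}\label{eq.jordan}
1\times x=\tr(x)1-x,\qquad (x\times z)^\#+x^\#\times z^\#=\langle x^\#,z\rangle z+\langle z^\#,x\rangle x .
\end{equation}
The $27$ components of $x^\#$ generate the ideal of the Cayley plane $\Sigma=\mathbb{OP}^2\subset\PP(J)$. It is homogeneous under $E_6$ and arithmetically Cohen--Macaulay. It has dimension $16$, degree $78$, canonical class $-12H$ and Betti numbers $b_2=b_4=b_6=1$, see \cite{IM}.

\medskip
The quadratic form
$$\kappa(x)=\tr(x^\#)=\tfrac12\big(\tr(x)^2-\langle x,x\rangle\big)$$
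is nondegenerate. It defines a smooth quadric $Q$ of dimension $25$ which contains $\Sigma$. The maximal isotropic subspaces of $\kappa$ have dimension $13$.

\begin{definition}
For a maximal isotropic subspace $\Lambda\subset J$, we define $X$ to be the scheme $\Sigma\cap\PP(\Lambda)\subset\PP(\Lambda)=\PP^{12}$.
\end{definition}

The expected dimension of $X$ is $2$ if we intersect in $\PP(J)$, but it is $16+12-25=3$ if we intersect in $Q$. We will control its topology with the following form of the Lefschetz theorem, see \cite[Part II, \S1.2]{GM} and \cite[\S9]{FL}. For an \emph{arbitrary} linear subspace $L\subset\PP(J)$ of codimension $c$,
\begin{equation}\label{eq.lef}
\pi_i(\Sigma,\Sigma\cap L)=0\quad\text{for } i\le 16-c .
\end{equation}

\begin{thm}\label{thm.cy}
For general $\Lambda$ the scheme $X$ is smooth of dimension three. Whenever this is the case, $X$ is a simply connected, projectively normal Calabi--Yau threefold with
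$$\Pic X=\Z H,\qquad H^3=39,\qquad c_2\cdot H=78,\qquad (h^{1,1},h^{2,1})=(1,40).$$
\end{thm}

\begin{proof}
The scheme $X$ is not empty since $16+12\ge 26$. The group $SO(\kappa)$ acts transitively on $Q$. By Kleiman's transversality theorem, a general $\PP(\Lambda)$ therefore meets $\Sigma$ transversally in $Q$. Transversality is equivalent to $X$ being smooth of dimension three, which we assume from now on. The normal bundle $N$ of $X$ in $\Sigma$ is then the restriction of the normal bundle of $\PP(\Lambda)$ in $Q$, so we have an exact sequence
\begin{equation}\label{eq.normal}
0\to N\to (J/\Lambda)\otimes\of_X(1)\to\of_X(2)\to0 .
\end{equation}
Hence $K_X=(-12+14-2)H=0$.

\medskip
The space $\Lambda^\perp$ has dimension $14$, and the restriction of $\kappa$ to it is the square of a linear form that defines $\Lambda$. So $Q\cap\PP(\Lambda^\perp)$ is a double structure on $\PP(\Lambda)$. We intersect it with $\Sigma$ and put $\hX=\Sigma\cap\PP(\Lambda^\perp)$. By transversality we get an exact sequence
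\begin{equation}\label{eq.ribbon}
0\to\of_X(-1)\to\of_{\hX}\to\of_X\to0 .
\end{equation}
Thus $\hX$ is a complete intersection of $13$ hyperplanes in $\Sigma$, and it is a double structure on $X$. In particular $H^3=78/2=39$.

By \eqref{eq.lef} with $L=\PP(\Lambda^\perp)$, the threefold $X$ is connected and simply connected, and $H^2(X,\Z)=\Z H$. Together with Kodaira vanishing and Serre duality, this gives $\Pic X=\Z H$ and
\begin{equation}\label{eq.acm}
H^1(\of_X(k))=H^2(\of_X(k))=0\quad\text{for all }k .
\end{equation}
By \eqref{eq.ribbon}, every section of $\of_X(k)$ lifts to $\hX$. Since $\hX$ is arithmetically Cohen--Macaulay, $X$ is projectively normal.

\medskip
It remains to find the Chern classes. Up to degree three, $\ch(T_\Sigma)$ is a polynomial in $H$, so we can compute it on a linear $\PP^5\subset\Sigma$. We use Cartan's form of the cubic norm, namely $\Pf(\omega)+\omega(u,v)$ on $\C^6\oplus\C^6\oplus\W^2(\C^6)^\vee$. The points $(u,0,0)$ form a $\PP^5$ in $\Sigma$. The affine tangent space of $\Sigma$ at $(u,0,0)$ consists of the triples $(\dot u,\dot v,\dot\omega)$ with $\dot v\in\C u$ and $\dot\omega(u,\cdot)=0$. Therefore
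$$T_\Sigma|_{\PP^5}=T_{\PP^5}\oplus\of\oplus\Omega^2_{\PP^5}(3),\qquad \ch(T_\Sigma|_{\PP^5})=21e^H-6e^{2H}+e^{3H}.$$
Subtracting $\ch(N)=14e^H-e^{2H}$, we get
$$\ch(T_X)=7e^H-5e^{2H}+e^{3H}=3-2H^2-H^3 .$$
So $c_2=2H^2$ and $c_3=-2H^3=-78$. Since $h^{1,1}=1$, this gives $h^{2,1}=40$.
\end{proof}

\begin{rmk}
The subspaces $\Lambda$ depend on $91$ parameters, and the group $F_4$ that preserves $\Sigma$ and $Q$ has dimension $52$. The construction thus accounts for at most $39$ of the $40$ moduli of $X$. The remaining direction will matter in Section \ref{sec.4}.
\end{rmk}

\section{Finding a smooth invariant threefold: the key step}\label{sec.3}

We first recall the construction of \cite[Section 2.2]{BBF}. It uses an automorphism $g$ of $J$ of order $13$, contained in a maximal torus $T$ of $E_6$. The fixed space of $g$ is the diagonal subalgebra $D=\C^3$, which is a sum of three weight lines of $T$. For $e=(e_1,e_2,e_3)\in D$ we have
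$$e^\#=(e_2e_3,e_3e_1,e_1e_2),\qquad \kappa(e)=e_1e_2+e_2e_3+e_3e_1 .$$
Each of the other eigenspaces $J_1,\dots,J_{12}$ of $g$ is a sum of two weight lines of $T$. One chooses lines $U_i\subset J_i$, different from the weight lines, so that $U=U_1\oplus\dots\oplus U_{12}$ is isotropic for $\kappa$. (In \cite{BBF} the form $\kappa$ appears as the sum of the three $g$-invariant quadrics.) These choices are parametrized by $(\C^*)^6$. We put $W_U=\Sigma\cap\PP(U)$.

\begin{proposition}[\cite{BBF}]\label{prop.bbf}
For general $U$, the scheme $W_U$ is a smooth surface on which $C_{13}=\langle g\rangle$ acts freely.
\end{proposition}

Let $C\subset\PP(D)$ be the conic $\kappa=0$. For $[e]\in C$, the subspace $\Lambda_e=\C e\oplus U$ is maximal isotropic and $g$-invariant. We put $X_e=\Sigma\cap\PP(\Lambda_e)$. These subspaces are too special for Kleiman's theorem to apply. We replace it by a property of the hyperplanes tangent to $\Sigma$.

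\medskip
For $[x]\in\Sigma$, the affine tangent space is $\widehat T_x=\{z: x\times z=0\}$. Its orthogonal complement for the trace form is $x\times J$.

\begin{lemma}\label{lem.tangent}
Let $[x]\in\Sigma$ and $0\ne y\in x\times J$. Then $y^\#\in\C x$ and $x\in y\times J$.
\end{lemma}

\begin{proof}
Write $y=x\times z$. Since $x^\#=0$, the identity \eqref{eq.jordan} gives $(x\times z)^\#=\langle z^\#,x\rangle x$. Polarizing in $z$, we get $y\times(x\times w)=\langle z\times w,x\rangle x=\langle y,w\rangle x$. Now choose $w$ with $\langle y,w\rangle=1$.
\end{proof}

\begin{thm}\label{thm.free}
Suppose that $W_U$ is a smooth surface on which $C_{13}$ acts freely. Then for general $[e]\in C$ the scheme $X_e$ is a smooth threefold on which $C_{13}$ acts freely. The quotient $\bX=X_e/C_{13}$ is a Calabi--Yau threefold with fundamental group $C_{13}$ and Hodge numbers $(1,4)$. It contains $W_U/C_{13}$ as an ample divisor.
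\end{thm}

\begin{proof}
The elements of $U$ have trace zero. So $U$ is also isotropic for the trace form, and its orthogonal complement for either form is $D\oplus U$. Consider the scheme
$$Y=\Sigma\cap\PP(D\oplus U),$$
which is cut out on $\Sigma$ by the linear forms $\langle y,\cdot\rangle$ with $y\in U$. For $x=e+u$ with $e\in D$ and $u\in U$, we have $\kappa(x)=\kappa(e)$ and $\tr x=\tr e$. The projection from $\PP(U)$ is therefore a morphism $Y\setminus W_U\to C$, and its fibers are the schemes $X_e\setminus W_U$.

\medskip
We claim that $Y$ is smooth of dimension four at every point $[x]$ with $\tr x\ne0$. If not, one of the defining forms vanishes on $\widehat T_x$, so there is a nonzero $y\in U\cap(x\times J)$. By Lemma \ref{lem.tangent}, $y^\#=cx$ for some $c\in\C$. Taking traces gives
$$c\,\tr x=\kappa(y)=0 .$$
Hence $y^\#=0$, that is, $[y]\in W_U$. As $W_U$ is a smooth surface, $\widehat T_y+U$ has dimension $17+12-3=26$. Its orthogonal complement $(y\times J)\cap(D\oplus U)$ is thus a line. This line contains $y=-y\times1$, and it contains $x$ by Lemma \ref{lem.tangent}. So $x$ is a multiple of $y$, which contradicts $\tr x\ne0$. The claim is proved.

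\medskip
The trace vanishes at only two points of $C$. By generic smoothness, $X_e\setminus W_U$ is smooth of dimension three for general $e$. At a point of the hyperplane section $W_U$, the Zariski tangent space of $X_e$ has dimension at most three. Every component of $X_e$ has dimension at least three, because it is an intersection in $Q$. So $X_e$ is a smooth threefold.

\medskip
The eigenvalues of $g$ on $\Lambda_e$ are distinct, so its fixed points in $\PP(\Lambda_e)$ are $[U_1],\dots,[U_{12}]$ and $[e]$. The first twelve are not in $\Sigma$ because the action on $W_U$ is free. The last one is not in $\Sigma$ because $e^\#\ne0$ for general $e$. Hence the action on $X_e$ is free. The holomorphic Lefschetz formula then shows that $g$ acts trivially on $H^3(\of_{X_e})$, so $K_{\bX}=0$. By Theorem \ref{thm.cy} we have $\pi_1(\bX)=C_{13}$ and $h^{1,1}(\bX)=1$. The Euler number is $-78/13=-6$, so $h^{2,1}(\bX)=4$.
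\end{proof}

\section{Surfaces with $p_g=q=0$ and $K^2=3$ as ample divisors}\label{sec.4}

We now use the threefolds to study the surfaces $W_U$. The computations will be done on the complete intersection $\hX$, by means of its Koszul resolution. We need the following vanishing on $\Sigma$. The bundle $\Omega_\Sigma(1)$ has highest weight $-\omega_1+\omega_3$, so it is acyclic by the Borel--Bott--Weil theorem. For $k<0$ and $i\le14$, we have $H^i(\Omega_\Sigma(k))=0$ by the Kodaira--Akizuki--Nakano theorem.

\begin{lemma}\label{lem.koszul}
Let $X$ be as in Theorem \ref{thm.cy}. Then $H^1(T_\Sigma|_{\hX})=0$ and $H^0(\Omega_X(1))=0$.
\end{lemma}

\begin{proof}
For the first statement it suffices to show that $H^{p+1}(T_\Sigma(-p))=0$ for $0\le p\le13$. For $p=0$ this is the rigidity of $\Sigma$. In general the group is dual to $H^{15-p}(\Omega_\Sigma(p-12))$. This vanishes for $1\le p\le 11$ and for $p=13$ by the above, and for $p=12$ because $h^{1,3}(\Sigma)=0$.

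\medskip
For the second statement, the Koszul resolution gives
$$h^0(\Omega_\Sigma(1)|_{\hX})\le\sum_{p=0}^{13}\binom{13}{p}h^p(\Omega_\Sigma(1-p))=13 .$$
The dual of \eqref{eq.normal}, together with \eqref{eq.acm}, shows that $H^1(N^\vee)=H^1(N^\vee(1))=0$ and $h^0(N^\vee(1))=14$. In particular $h^1(\Omega_\Sigma|_X)\le h^{1,1}(X)=1$. Tensoring \eqref{eq.ribbon} with $\Omega_\Sigma(1)$, we get $h^0(\Omega_\Sigma(1)|_X)\le13+1$. The conormal sequence now gives $h^0(\Omega_X(1))\le14-14=0$.
\end{proof}

We also need to know that the parameters of Section \ref{sec.3} are effective.

\begin{lemma}\label{lem.three}
As $U$ and $e$ vary, the pairs $(X_e,g)$ depend on at least three moduli.
\end{lemma}

\begin{proof}
Let $t_0,\dots,t_{12}$ be coordinates on $\Lambda_e$, with $t_i$ of weight $i$. An isomorphism of pairs is linear, hence diagonal in these coordinates, and it preserves the surface $W_U=\{t_0=0\}$. By projective normality and \eqref{eq.acm}, the quadrics of $\PP(U)$ surject onto $H^0(2K_{W_U})$. These spaces are six and four copies of the regular representation of $C_{13}$. So the quadrics through $W_U$ of a given weight form a pencil.

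On a subfamily with parameters $d_1,d_2$, the pencils of weights $7$ and $3$ are spanned, according to \cite[Section 2.2]{BBF}, by the two rows of
$$
\begin{array}{ll}
-t_{10}^2+d_2t_2t_5-t_1t_6-d_2t_9t_{11},\quad& t_2t_5+t_1t_6+t_3t_4-t_8t_{12},\\[.2em]
-t_8^2+d_1t_4t_{12}+t_6t_{10}+d_1t_1t_2,& -t_4t_{12}+t_6t_{10}-t_5t_{11}-t_7t_9 .
\end{array}
$$
The same monomials occur for every $U$, and they single out each of these quadrics in its pencil. The two quadrics of a row share two monomials. The cross ratio of the four coefficients of these monomials is unchanged by diagonal substitutions. This gives two invariants of $(W_U,g)$. They are independent, since they equal $-d_2$ and $-d_1$ on the subfamily.

Now fix $U$. On $\Lambda_e$, each component of $x^\#$ of weight $i\neq0$ acquires one more term $c\,e_kt_0t_i$, where $c\ne0$ depends only on $U$. All three indices $k$ occur. The group of automorphisms of $W_U$ is finite, and rescaling $t_0$ does not change $(e_1:e_2:e_3)$. So only finitely many points of $C$ give the same pair $(X_e,g)$.
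\end{proof}

\begin{thm}\label{thm.surf}
Suppose that $W_U$ is a smooth surface on which $C_{13}$ acts freely, and let $S=W_U/C_{13}$.
\begin{enumerate}
\item The surface $W_U$ is simply connected. The surface $S$ has ample canonical class, $p_g=q=0$, $K_S^2=3$ and fundamental group $C_{13}$.
\item We have $H^2(T_S)=0$. Hence $S$ lies on a unique irreducible component $\mathcal M$ of the moduli space, and $\dim\mathcal M=4$.
\item The general surface of $\mathcal M$ is an ample divisor in a smooth deformation of the Calabi--Yau threefold $\bX$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=X_e$ be as in Theorem \ref{thm.free}. As a set, $W_U$ is a hyperplane section of $\hX$, so it is cut out on $\Sigma$ by $14$ hyperplanes. By \eqref{eq.lef} it is connected and simply connected. By adjunction $K_{W_U}=H$, so $K_{W_U}^2=39$ and $\chi(\of_{W_U})=\chi(\of_X(1))=13$. This proves (1).

\medskip
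By Lemma \ref{lem.koszul} we have $h^0(\Omega_X(1)|_{W_U})\le h^1(\Omega_X)=1$. The sequence
$$0\to\of_{W_U}\to\Omega_X(1)|_{W_U}\to\Omega_{W_U}(1)\to0$$
and $H^1(\of_{W_U})=0$ then give $H^0(\Omega_{W_U}(1))=0$. By Serre duality $H^2(T_{W_U})=0$. So $H^2(T_S)=0$ and $h^1(T_S)=10\chi(\of_S)-2K_S^2=4$, which proves (2).

\medskip
The component $\mathcal M$ does not depend on $U$, so for (3) we may take $U$ and $e$ general. A superscript $g$ will denote invariants. The sequences \eqref{eq.normal} and \eqref{eq.ribbon} are equivariant, since $g$ acts trivially on $\Lambda_e^\perp/\Lambda_e$. The space $H^0(\of_X(1))$ is the regular representation, and $H^0(\of_X(2))$ is five copies of it. So \eqref{eq.normal} and projective normality give $\dim H^0(N)^g=14-5=9$. Consider the exact sequence
$$0\to H^0(T_\Sigma|_X)^g\to H^0(N)^g\xrightarrow{\ \delta\ }H^1(T_X)^g=\C^4 .$$
By Lemma \ref{lem.three}, $\delta$ has rank at least three. On the other hand, the six-dimensional Lie algebra $\mathfrak t$ of $T$ injects into the first term. Indeed, an element of $\mathfrak t$ that vanishes along $X$ is a scalar on $\Lambda_e$, and $\Lambda_e$ projects onto each of the $27$ weight lines. Therefore
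\begin{equation}\label{eq.rank}
\operatorname{rank}\delta=3,\qquad H^0(T_\Sigma|_X)^g=\mathfrak t .
\end{equation}

We tensor \eqref{eq.ribbon} with $T_\Sigma$. The elements of $\mathfrak t$ lift to $\hX$, and $H^1(T_\Sigma|_{\hX})=0$. It follows that $H^1(T_\Sigma(-1)|_X)^g=0$. Hence $H^1(T_X(-1))^g$ is the image of $H^0(N(-1))=\Lambda_e^\perp/\Lambda_e$. Recall that $H^1(T_X(-1))$ classifies the square-zero extensions of $\of_X$ by $\of_X(-1)$. The generator of $H^0(N(-1))$ is the map $N^\vee\to\of_X(-1)$ that defines $\hX$. So $H^1(T_X(-1))^g$ is spanned by the class $\eta$ of $\hX$.

\medskip
Let $\bX_t$ be the Kuranishi family of $\bX$, with universal covers $X_t$. Its base is smooth of dimension four by the Bogomolov--Tian--Todorov theorem. The line bundle $\of_{\bX}(S)$ deforms together with its unique section, and we get smooth ample divisors $S_t\subset\bX_t$. We claim that
$$H^1(T_{\bX_t}(-S_t))=H^1(T_{X_t}(-1))^g$$
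vanishes for general $t$. Otherwise, by semicontinuity, it has dimension one for all small $t$, and $\eta$ extends over the family. For each $\xi\in H^1(T_X)^g$ we then obtain a flat first order deformation of $\hX$ that contains the deformation $\xi$ of $X$. Since $H^1(T_\Sigma|_{\hX})=0$, the embedding of $\hX$ in $\Sigma$ extends to this deformation. So $\xi$ comes from $H^0(N)$, and by averaging from $H^0(N)^g$. This contradicts \eqref{eq.rank} and proves the claim.

\medskip
For general $t$, the sequence
$$0\to T_{\bX_t}(-S_t)\to T_{\bX_t}(-\log S_t)\to T_{S_t}\to0$$
now shows that the first order deformations of the pair $(\bX_t,S_t)$ inject into those of $S_t$. Thus the surfaces $S_t$ have four moduli, and they dominate $\mathcal M$.
\end{proof}

\begin{rmk}
By \cite{BBF}, the component $\mathcal M$ contains a $C_3$ quotient of the fake projective plane $({\rm C18},p=3,\emptyset,d_3D_3)$. This quotient is therefore a limit of ample divisors in Calabi--Yau threefolds with Hodge numbers $(1,4)$.
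\end{rmk}

\section{Two families of surfaces with $p_g=13$ and $K^2=42$}\label{sec.5}

We turn to the surfaces of \cite{BF} and \cite{Fa}. Let $G$ be either $\Gr(3,V_6)$, with $n=6$, or $\Gr(2,V_7)$, with $n=7$. A transversal intersection of $G$ with $n+1$ hyperplanes is a simply connected surface of degree $42$, canonically embedded in $\PP^{12}$. We call it $W$ in the first case and $W'$ in the second.

\medskip
We write $\mR$ and $\mQ$ for the tautological sub and quotient bundles. To the bundle obtained by applying the Schur functors $\alpha$ to $\mR^\vee$ and $\beta$ to $\mQ^\vee$, we attach the sequence $(\alpha\,|\,\beta)+(n-1,\dots,1,0)$. By the Borel--Bott--Weil theorem, the bundle is acyclic if two entries coincide. Otherwise its cohomology lies in a single degree, equal to the number of inversions. For $\Gr(3,V_6)$ the next computation appears in \cite[Section 2]{BF}.

\begin{lemma}\label{lem.open}
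Let $Z$ be $W$ or $W'$. Then $H^2(T_Z)=0$ and $h^1(T_Z)=56$. Every first order deformation of $Z$ is obtained by moving the hyperplanes.
\end{lemma}

\begin{proof}
The sequences attached to $T_G(-p)$ in the two cases are
$$(6-p,4-p,3-p\,|\,2,1,-1),\qquad (7-p,5-p\,|\,4,3,2,1,-1).$$
So $T_G$ has no higher cohomology, and $T_G(-p)$ is acyclic for $1\le p\le n+1$ with $p\neq n$. The bundle $T_G(-n)=\Omega_G^{n+2}$ has one-dimensional cohomology, in degree $n+2$. The Koszul complex gives $H^1(T_G|_Z)=0$ and $h^2(T_G|_Z)=n+1$. The normal bundle $K_Z^{\oplus(n+1)}$ has $h^1=0$ and $h^2=n+1$. The statements follow from the normal sequence and Riemann--Roch.
\end{proof}

The two families are told apart by a symplectic form.

\begin{proposition}\label{prop.distinct}
No surface $W$ is isomorphic to a surface $W'$.
\end{proposition}

\begin{proof}
Let $Z\subset\PP(A)=\PP^{12}$ be one of our surfaces, and let $N^\vee_Z$ be its conormal bundle in $\PP(A)$. The Euler sequence gives an inclusion
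$$H^0(N_Z^\vee(2))\subset A^\vee\otimes H^0(\of_Z(1))=A^\vee\otimes A^\vee .$$
Its image consists of the bilinear forms $\sigma$ with $\sigma(\dot x,x)=0$ for every point $x$ of the cone over $Z$ and every tangent vector $\dot x$ at $x$. Since the embedding is canonical, this space depends only on the abstract surface.

The wedge product is a symplectic form on $\W^3V_6$, and it has this property on the cone over $\Gr(3,V_6)$. Its restriction to $A$ is not zero, as $13>10$. So for $Z=W$ the space contains a nonzero skew form.

For $Z=W'$, the bundle $N_Z^\vee$ is the restriction of the conormal bundle $\W^2\mQ^\vee(-1)$ of $\Gr(2,V_7)$. The sequence attached to $\W^2\mQ^\vee(1-p)$ is $(7-p,6-p\,|\,5,4,2,1,0)$. It has a repeated entry for $1\le p\le7$, and ten inversions for $p=8$. By the Koszul complex, every section of $N_Z^\vee(2)$ comes from $H^0(\W^2\mQ^\vee(1))=\W^4V_7^\vee$. These sections are the differentials of the Pl\"ucker quadrics, so they are symmetric forms.
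\end{proof}

\section{Constructing a common degeneration}\label{sec.6}

We begin with the limit of linear sections that approach an excess section, compare \cite[Proposition 5.1]{IIM}. Let $G\subset\PP(A\oplus B)$ be smooth, and suppose that the scheme $M=G\cap\PP(A)$ is smooth. The normal bundle of $M$ in $G$ is then a subbundle of $B\otimes\of_M(1)$. We define a globally generated bundle $E$ by
\begin{equation}\label{eq.excess}
0\to N_{M/G}\to B\otimes\of_M(1)\to E(1)\to0 .
\end{equation}
A linear map $\varphi\colon A\to B$ gives a section of the middle term, and we call its image $s_\varphi\in H^0(E(1))$.

\begin{lemma}\label{lem.limit}
Suppose that $s_\varphi$ is transversal to the zero section. For $t\neq0$ let $Z_t$ be the intersection of $G$ with the projectivized graph of $t\varphi$, and let $Z_0=\{s_\varphi=0\}$. Then the $Z_t$ form a smooth projective family near $t=0$.
\end{lemma}

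\begin{proof}
All limit points of the $Z_t$ lie in $M$. Near a point of $M$, we trivialize $\of(1)$ and choose a basis $b_1,\dots,b_r$ of $B^\vee$ such that $b_1,\dots,b_c$ generate the ideal of $M$, where $c$ is its codimension. For $j>c$ we write $b_j=\sum_{i\le c}f_{ji}b_i$. When $t\neq0$, the equations $b_j=t\varphi_j$ of $Z_t$ are equivalent to
$$b_i=t\varphi_i\quad(i\le c),\qquad \varphi_j=\sum_{i\le c}f_{ji}\varphi_i\quad(j>c).$$
When $t=0$, these equations define $Z_0$ and have independent differentials along it. So they define a scheme smooth over the $t$-line near $t=0$, and this scheme is the closure of the family over $t\ne0$.
\end{proof}

{\bf The fourfold.}
Let $u_i$, $i\in\Z/7$, be a basis of $V_7^\vee$, with $u_i$ of weight $i$ for an action of $C_7$. We put $x_{i,j}=u_i\wedge u_j$, and we write $\doteq$ for equality up to a nonzero constant. The adjoint variety of the group $G_2$ is a linear section of $\Gr(2,V_7)$ of dimension $5$, degree $18$ and index $3$. The bundle $\mR^\vee$ on it has $c_2\cdot H^3=6$.

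We let $M$ be its section by a general hyperplane of weight zero. This is a smooth Fano fourfold of index $2$ in $\PP(A)=\PP^{12}$. After renumbering the basis of \cite[Section 2]{KR}, the space $A$ has coordinates $w$ and $y_i,z_i$ with $i\ne0$, where
\begin{equation}\label{eq.coords}
x_{0,i}\doteq x_{3i,5i}\doteq y_i,\qquad x_{2i,-i}\doteq z_i,\qquad x_{i,-i}\doteq w .
\end{equation}

Kapustka and Ranestad \cite[Theorem 1.1 and Section 2]{KR} give a linear embedding $A\subset\W^3V_6$ such that $M=\Gr(3,V_6)\cap\PP(A)$ as a scheme. Their formula sends a point with $y_6\ne0$ to the row span of a matrix $(\mathrm{Id}\,|\,P)$, whose first Pl\"ucker coordinate corresponds to $y_6$. Up to a nonzero constant in each entry,
$$P=\frac1{y_6}\begin{pmatrix}y_4&y_2&y_5\\ w&z_5&y_1\\ z_3&z_1&y_4\end{pmatrix}.$$
We give the six columns the weights $5,2,6,3,1,4$. The weight of $P_{ij}$ is then the weight of column $3+j$ minus that of column $i$, and the first Pl\"ucker coordinate has weight $6$. So the embedding is equivariant for the action of $C_7$ on $V_6$ used in \cite{BF}.

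\medskip
Thus $M$ is an invariant excess section of both Grassmannians, and each of them gives a bundle $E$ of rank two by \eqref{eq.excess}.

\begin{proposition}\label{prop.bundle}
For both Grassmannians, $E$ is $C_7$-equivariantly isomorphic to the restriction of $\mR^\vee$ from $\Gr(2,V_7)$.
\end{proposition}

\begin{proof}
We have $c_1(E(1))=(n+1)H-(n-2)H$, so $c_1(E)=H$. By Lemma \ref{lem.limit} with $\varphi$ general, $c_2(E(1))\cdot H^2=42$. Hence $c_2(E)\cdot H^2=42-2\cdot18=6$.

Let $M_2\subset M_3\subset M$ be very general linear sections. By the Noether--Lefschetz theorem, $M_2$ is a K3 surface with Picard group $\Z H$. The restriction of $E$ to $M_2$ is slope stable. Indeed, a destabilizing quotient would be a globally generated torsion free sheaf of rank one and nonpositive degree. It would thus be trivial, which forces $c_2=0$. The same applies to $\mR^\vee$. For $\F=\mR\otimes E$, Riemann--Roch gives $\chi(\F|_{M_2})=8+18-4\cdot6=2$. As in Mukai's uniqueness argument \cite{Mu}, there is then a nonzero map in one direction between the two stable bundles, so they are isomorphic on $M_2$.

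\medskip
To extend the isomorphism, we apply the Borel--Bott--Weil theorem to $\Sym^2\mR^\vee(b-1)$ on the adjoint variety. Its highest weight, shifted by the half sum of the positive roots, takes the following values on the positive coroots:
$$3,\quad b,\quad 3+b,\quad 3+2b,\quad 3+3b,\quad 6+3b .$$
One of them is zero for $-3\le b\le0$, and five are negative for $b\le-4$. So no twist of $\Sym^2\mR^\vee$ has cohomology in degrees $1,\dots,4$. Since $\F|_{M_2}=\of\oplus\Sym^2\mR^\vee(-1)$, we get $H^1(M_2,\F(k))=0$ for all $k$.

Consequently the maps $H^1(M_3,\F(k-1))\to H^1(M_3,\F(k))$ are onto. These groups vanish for $k\ll0$, so they all vanish. The same argument then applies to $M$. Hence the isomorphism on $M_2$ lifts to a map $\mR^\vee\to E$ on $M$. Its determinant is a nonzero constant.

\medskip
The bundle $\mR^\vee$ is simple, so the two linearizations differ by a character of $C_7$. The isomorphisms $K_G\cong\of(-n)$ and $K_M\cong\of(-2)$ are equivariant, and $\det B$ is the trivial character. So $\det E\cong\of(1)\cong\det\mR^\vee$ equivariantly. The square of our character is thus trivial, and so is the character.
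\end{proof}

{\bf The surface.}
We consider the invariant sections
\begin{equation}\label{eq.section}
s=\sum_{i\ne0}(a_iy_i+b_iz_i)\,u_{-i}\in H^0(M,\mR^\vee(1)),\qquad a_i,b_i\in\C .
\end{equation}
The fixed points of $C_7$ on $\Gr(2,V_7)$ are the coordinate planes. By \eqref{eq.coords}, exactly six of them lie on $M$, namely the points $p_i$ at which only $z_i$ is nonzero.

\begin{lemma}\label{lem.bertini}
A general section \eqref{eq.section} is transversal to the zero section, and $C_7$ acts freely on its zero locus $W_0$.
\end{lemma}

\begin{proof}
We have $s(p_i)=b_iz_iu_{-i}\ne0$. By Bertini's theorem, it is enough to show that the sections \eqref{eq.section} generate $\mR^\vee(1)$ away from the $p_i$. Take a point of $M$ where they do not. Let $I$ be the set of $i\ne0$ with $(y_i,z_i)\neq(0,0)$ at this point. Then $x_{-i,-j}=0$ for all $i,j\in I$, and \eqref{eq.coords} gives three rules:
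$$\text{(a)}\ \ i,2i\in I\Rightarrow y_{4i}=0,\qquad \text{(b)}\ \ i,-2i\in I\Rightarrow z_i=0,\qquad \text{(c)}\ \ i,-i\in I\Rightarrow w=0 .$$

The Pl\"ucker relation on the indices $1,2,5,6$ expresses $w^2$ through $y_3y_4$ and $z_1z_6$. By (c), it follows that $w=0$.

The relation on the indices $0,i,3i,5i$ expresses $y_i^2$ through $y_{3i}z_{6i}$ and $y_{5i}z_{4i}$. Suppose that $y_iy_{3i}z_{6i}\ne0$. The same relation for $3i$ gives $y_{2i}z_{4i}\ne0$ or $y_iz_{5i}\ne0$. In the first case $2i,4i\in I$, so $y_i=0$ by (a). In the second case $6i,5i\in I$, so $y_{3i}=0$ by (a). Both are impossible. Therefore $y_i\ne0$ implies $y_{5i}\ne0$. Since $5$ generates $(\Z/7)^*$, the $y_i$ are all zero or all nonzero, and (a) excludes the latter.

Only the $z_i$ remain. Their index pairs $\{2i,-i\}$ are the sides of a hexagon. For two disjoint sides, the Pl\"ucker relation reads $z_iz_j=0$. Two adjacent sides correspond to $z_i$ and $z_{-2i}$, which are not both nonzero by (b). So our point is one of the $p_i$.
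\end{proof}

We call $W$ \emph{symmetric} if it is cut out by one equation of each weight and $C_7$ acts freely on it. For $W'$ we require the same, with a second equation of weight zero. The quotients of these surfaces by $C_7$ have $p_g=1$, $q=0$ and $K^2=6$. They are the surfaces of \cite{Fa}, and they include the \'etale double covers of the surfaces with $K^2=3$ of \cite{BF}.

\begin{thm}\label{thm.42}
\leavevmode
\begin{enumerate}
\item The surfaces $W$ and the surfaces $W'$ form two disjoint irreducible open subsets of the moduli space of surfaces of general type. Their closures are two irreducible components of dimension $56$, and both contain the smooth surface $W_0$. In particular, $W$ and $W'$ are deformation equivalent, hence diffeomorphic.
\item The $C_7$ quotients of the symmetric $W$ and of the symmetric $W'$ likewise form two disjoint irreducible open subsets. Their closures are two irreducible components of dimension $8$, and both contain $W_0/C_7$.
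\end{enumerate}
\end{thm}

\begin{proof}
Fix one of the two Grassmannians, and an invariant complement $B$ of $A$. The bundle $\mR^\vee(-1)=\mR$ is acyclic on the adjoint variety, so $H^0(M,\mR^\vee)=V_7^\vee$. By Proposition \ref{prop.bundle}, the image of $B$ in $H^0(E)=V_7^\vee$ is an invariant subspace that generates $\mR^\vee$. It is spanned by some of the $u_i$. Only $u_{2i}$ and $u_{-i}$ are nonzero at $p_i$, so it contains all $u_i$ with $i\ne0$.

It follows that the general section \eqref{eq.section} equals $s_\varphi$ for some $\varphi\in\Hom(A,B)$. By averaging we may take $\varphi$ equivariant. Lemmas \ref{lem.limit} and \ref{lem.bertini} give a smooth projective family with a free action of $C_7$. Its special fiber is $W_0$, and its other fibers are transversal linear sections of the chosen Grassmannian. They are symmetric, because $B$ is the regular representation for $\Gr(3,V_6)$ and has one more trivial summand for $\Gr(2,V_7)$. The surface $W_0$ is the same in both cases.

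\medskip
Each of the four sets in the statement is thus nonempty. Each is irreducible, being parametrized by an open subset of a Grassmannian or of a product of projective spaces. The sets in (1) are open of dimension $56$ by Lemma \ref{lem.open}. Taking invariants in that lemma, we see that the sets in (2) are open of dimension $10\chi-2K^2=8$. The sets in (1) are disjoint by Proposition \ref{prop.distinct}. So are those in (2), since $W$ and $W'$ are the universal covers of their quotients.
\end{proof}

\section{Further directions}\label{sec.7}

We end with some questions that our methods do not settle.

\begin{itemize}
\item Theorem \ref{thm.surf} reaches the general surface of $\mathcal M$ by deformation theory, and gives no equations for it. Equations for the general deformation of $X$ would supply them. We also do not know whether $\mathcal M$ contains every minimal surface of general type with $p_g=0$, $K^2=3$ and fundamental group $C_{13}$.\\[.2em]

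\item A proof of Proposition \ref{prop.bbf} by hand would free Sections \ref{sec.3} and \ref{sec.4} from machine computation.\\[.2em]

\item The surface $W_U$ that leads to a fake projective plane has $39$ singular points of type $A_2$, so Theorem \ref{thm.free} does not apply to it. Is the general threefold $X_e$ through it still smooth?\\[.2em]

\item It would be interesting to construct the mirror family of $X$, and to decide whether $X$ has a nontrivial Fourier--Mukai partner, as the Pfaffian threefold does.\\[.2em]

\item We expect that the two components of Theorem \ref{thm.42} cross normally along a common divisor, formed by the zero loci of sections of $\mR^\vee(1)$ on Fano fourfolds of genus ten. We have not proved this.
\end{itemize}

\end{document}
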